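\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PGL}{\mathrm{PGL}}
\numberwithin{equation}{section}

\title{On the affineness of equisingular families of plane curves}
\author{Claude}
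\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the equisingular families of reduced complex plane curves are affine, in every degree, with two exceptions: concurrent lines and P\l oski curves. The proof combines an inequality for residues at the log canonical threshold with normal forms under a unipotent group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with equisingular families of complex plane curves. Let $\mP^N$ be the space of curves of degree $d$ in $\mP^2$, and let $S_1,\dots,S_r$ be singularity types, either all topological or all analytic. The corresponding {\it equisingular family} is the locally closed subset
$$
V_d(S_1,\dots,S_r)\subset\mP^N
$$
of reduced curves having exactly $r$ singular points, of types $S_1,\dots,S_r$. It can be singular, reducible or of excess dimension; see the survey \cite{GLS2}.

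The model for our problem is a theorem of Diaz and Harris \cite{DH}: the Severi variety of irreducible curves of degree $d$ with $r$ nodes and no other singularities is affine. It leads to the guess, recorded by Kerner in \cite[1.1.4]{Ke}, that the same holds for other singularities. Kerner studied curves with a single singular point, belonging to a class of types described by two exponents $a,b$. He proved that these families are affine if $d\ge 3ab/(a+b)$, by finding an ample divisor in the boundary of an explicit compactification. For arbitrary singularities no such compactification is available, and in low degree the natural boundary divisors are not ample.

\subsection{Our result}

We answer the question for every degree and for any number and kind of singular points. To state the answer we need one class of curves.

A {\it P\l oski curve} is a curve of degree $d\ge3$ which in suitable coordinates has equation
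\begin{equation}\label{ploski}
\prod_{i=1}^k(YZ-X^2-a_iY^2)=0\qquad\text{or}\qquad Y\prod_{i=1}^k(YZ-X^2-a_iY^2)=0,
\end{equation}
with distinct $a_1,\dots,a_k\in\mC$. Thus it consists of smooth conics which meet at one point only, together with their common tangent if $d$ is odd. These curves appear in P\l oski's bound for the Milnor number \cite{P}; see also \cite{Ch}. We call a reduced curve {\it exceptional} if it is a P\l oski curve or a union of $d\ge1$ concurrent lines. If one member of a connected equisingular family is exceptional, then all of them are; see Lemma \ref{allexc}.

\medskip
\noindent{\bf Main Theorem:} {\it Let $V$ be an irreducible component of an equisingular family $V_d(S_1,\dots,S_r)$. Then:
\begin{enumerate}
\item if the members of $V$ are not exceptional, $V$ is affine;
\item if the members of $V$ are exceptional, $V$ is not affine;
\item $V$ contains a complete curve if and only if its members are unions of concurrent lines, or unions of a smooth conic and one of its tangents.
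\end{enumerate}}
\medskip

In particular every equisingular family of irreducible curves of degree $d\ge2$ is affine. This applies to curves with nodes and cusps, to rational cuspidal curves and to obstructed families alike.

The proof runs as follows. On a finite cover $U$ of $V$ the singular points are given by morphisms $p_1,\dots,p_r\colon U\to\mP^2$. Let $\sJ$ be the affine variety of pairs $(p,L)$, where $L$ is a line not passing through the point $p$. We construct a commutative diagram
\begin{equation}\label{diagram}
\xymatrix{ & \sJ^r\ar[d]\\ U\ar[ur]\ar[r]_-{(p_1,\dots,p_r)} & (\mP^2)^r}
\end{equation}
and we show that its horizontal arrow is an affine morphism. The second task is achieved by expanding the discriminant. The first one is the heart of the matter: for each singular point we must find a line which avoids it and varies algebraically with the curve. When the log canonical threshold of the point exceeds $3/d$ we can use positivity, by an argument modelled on Kawamata's subadjunction in codimension two \cite{Km}. Otherwise we read off the line from a normal form of the equation. B\'ezout's theorem, applied to the tangent line and to the osculating conic, shows that the two methods together cover all non-exceptional curves.

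\begin{rem}
In \cite[1.1.4]{Ke} it is also asserted that the families considered there usually fail to be affine in a short range of low degrees. This disagrees with the Main Theorem. We explain the discrepancy at the end of the paper.
\end{rem}

\subsection{The contents of each section}

Section 2 collects the facts on equisingularity that we need and introduces split points. It ends with a lower bound for the log canonical threshold (Lemma \ref{bezout}).

In Section 3 we attach a residue to a plane curve singularity and we bound its order in one-parameter degenerations. We then prove a lemma on normal forms, and we deduce that the singular points of non-exceptional curves are split (Theorem \ref{splitting}).

In Section 4 we study the discriminant, we pass from topological to analytic types, and we prove the Main Theorem.

\section{Preliminary results}

We work over $\mC$ and we give all families their reduced structure. A variety is affine if its irreducible components are, and by Chevalley's theorem the image of an affine variety under a finite surjective morphism is affine; see \cite[Exercises III.3.2 and III.4.2]{Ha}.

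\subsection{Equisingular families}

Let $M_{d,\mu}\subset\mP^N$ be the locally closed set of reduced curves whose Milnor numbers add up to $\mu$. Recall that $\mu\le(d-1)^2$.

\begin{thm}\label{classical}
Each topological equisingular family is a union of connected components of some $M_{d,\mu}$. Moreover, let $u\mapsto C_u$ be a morphism from a normal irreducible variety $U$ to $M_{d,\mu}$. After a finite \'etale base change, the singular points of $C_u$ are given by morphisms $U\to\mP^2$, and the curves $C_u$ have a simultaneous embedded resolution, obtained by blowing up sections.
\end{thm}

\begin{proof}
A singular point cannot split if the total Milnor number is constant \cite{Le}. For the equisingularity of families with constant Milnor number and for their simultaneous resolution see \cite{LR}, \cite{Te} and \cite[Chapter II.2]{GLS1}.
\end{proof}

The strict transforms of the $C_u$ form a smooth proper family. Hence, after a further finite \'etale base change, the irreducible components of $C_u$ and the tangents at its singular points can be labelled over all of $U$. The degrees of the components, their local intersection numbers and the multiplicities of the tangents are constant.

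\begin{defn}
An {\it equisingular base} is a normal irreducible quasi-projective variety $U$ with a morphism to some $M_{d,\mu}$, for which all these base changes have been made.
\end{defn}

Notice that if we remove a labelled component from every $C_u$, then $U$ is an equisingular base for the residual curves.

\begin{lem}\label{allexc}
If one member of a connected equisingular family is exceptional, then all its members are exceptional of the same kind.
\end{lem}

\begin{proof}
For $d\ge2$, unions of concurrent lines are the curves with a point of multiplicity $d$. If one member is a P\l oski curve, then every member consists of smooth conics meeting pairwise with multiplicity four at one point, plus their tangent there if $d$ is odd. The conics meeting $YZ=X^2$ with multiplicity four at $(0:0:1)$ belong to the pencil spanned by $YZ-X^2$ and $Y^2$.
\end{proof}

\subsection{Split points}

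The variety $\sJ\subset\mP^2\times(\mP^2)^\vee$ is the complement of an ample divisor, so it is affine.

\begin{defn}
A morphism $p\colon U\to\mP^2$ is {\it split} if it lifts to $\sJ$, that is, if the subbundle $p^*\sO(-1)\subset\sO_U^{\oplus3}$ is a direct summand.
\end{defn}

\begin{lem}\label{descent}
The morphism $p$ is split in each of the following cases:
\begin{enumerate}
\item $p$ factors through an affine variety;
\item $p\circ\pi$ is split, where $\pi\colon\widehat U\to U$ is a torsor under a diagonalisable group.
\end{enumerate}
\end{lem}

\begin{proof}
The obstruction to splitting is a class in $H^1(U,p^*\Omega_{\mP^2})$, pulled back from $\mP^2$. This gives (1). In case (2) the morphism $\pi$ is affine and $\sO_U$ is a direct summand of $\pi_*\sO_{\widehat U}$, so $\pi^*$ is injective on this cohomology group.
\end{proof}

\subsection{Puiseux roots and log canonical thresholds}\label{puiseux}

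Let $p$ be a point of multiplicity $m\ge2$ of a reduced curve $C$, and suppose that $C$ has only one tangent at $p$. Choose affine coordinates centred at $p$ in which the tangent is $y=0$. Scale the equation $f$ so that $y^m$ has coefficient $1$. Up to a unit with value $1$ at $p$, we have
$$
f=\prod_{i=1}^m\bigl(y-y_i(x)\bigr),\qquad \ord y_i>1,
$$
where the $y_i$ are Puiseux series. Up to renumbering, the orders $\ord(y_i-y_j)$ depend only on the topological type; see \cite[Chapters 4 and 5]{W}. We put
$$
\rho:=\min_{i\ne j}\ord(y_i-y_j)>1.
$$
The terms of exponent less than $\rho$ are the same in all the $y_i$. Since the $y_i$ are permuted by monodromy, these terms have integer exponents.

Let $\psi(x)$ be a polynomial and let $\kappa\ge1$ be a rational number with $\ord(y_i-\psi)\ge\kappa$ for all $i$. Put $w=y-\psi(x)$ and give $x,w$ the weights $1,\kappa$. The {\it initial form} of $f$, that is its part of lowest weight, is then
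\begin{equation}\label{initial}
\bar f=x^{m\kappa}h(w/x^\kappa),\qquad h(z)=\prod_{i=1}^m(z-a_i),
\end{equation}
where $a_i$ is the coefficient of $x^\kappa$ in $y_i-\psi$.

If $\kappa=\rho$, then $h$ has at least two distinct roots, and the multiplicities of its roots depend only on the topological type. We denote by $H_\rho$ the set of polynomials in $x,w$ of the form (\ref{initial}), with $\kappa=\rho$ and with these root multiplicities. {\it The variety $H_\rho$ is affine.} Indeed, the monic polynomials $h$ with given root multiplicities form a finite image of the affine variety of tuples of distinct numbers, and $H_\rho$ is a closed subset of this image.

We write $\lct_p(C)$ for the log canonical threshold. It depends only on the topological type, and it is less than $1$ at every singular point other than a node. We need two results about it.

\begin{thm}[Varchenko]\label{varchenko}
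If $\lct_p(C)<1$, there are local analytic coordinates at $p$ and a monomial valuation $v$ in these coordinates, with weights $1$ and $\tau\ge1$, such that $\lct_p(C)=(1+\tau)/v(f)$.
\end{thm}

\begin{proof}
See \cite[Theorem 6.40]{KSC} and \cite{Kk}.
\end{proof}

\begin{thm}[Koll\'ar--Shokurov]\label{connected}
Let $D$ be an effective $\mQ$-divisor on a smooth variety $W$, let $\pi\colon W'\to W$ be a log resolution, and write $K_{W'}+D'=\pi^*(K_W+D)$. Then the union of the components of $D'$ with coefficient at least $1$ meets each fibre of $\pi$ in a connected set.
\end{thm}

\begin{proof}
See \cite[Theorem 5.48]{KM}.
\end{proof}

The next lemma links the two methods of Section 3.

\begin{lem}\label{bezout}
Let $C$ have degree $d$ and only one tangent at the singular point $p$. Let $\Gamma$ be a smooth curve of degree $k\in\{1,2\}$, with local equation $y=\psi(x)$, which is not a component of $C$. If $\ord(y_i-\psi)>3k-1$ for all $i$, then $\lct_p(C)>3/d$.
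\end{lem}

\begin{proof}
Put $\rho_i=\ord(y_i-\psi)$. By B\'ezout's theorem $\sum\rho_i\le kd$. Take $v$ as in Theorem \ref{varchenko}. If the coordinate of weight $\tau$ vanishes along a graph $y=\chi(x)$, put $\sigma_i=\ord(y_i-\chi)$; otherwise put $\sigma_i=1$. In both cases
$$
\frac1{\lct_p(C)}=\frac{v(f)}{1+\tau}=\sum_{i=1}^m\frac{\min(\tau,\sigma_i)}{1+\tau}.
$$
It is enough to show that the $i$-th summand is less than $\rho_i/3k$. This is clear if $\rho_i\ge3k$. If $3k-1<\rho_i<3k$, then $y_i$ has a term with the non-integer exponent $\rho_i$, so $\sigma_i\le\rho_i$. The summand is then at most $\rho_i/(1+\rho_i)<\rho_i/3k$.
\end{proof}

\section{Residues, normal forms and the splitting of singular points}

The goal of this section is to construct the oblique arrow of diagram (\ref{diagram}).

\subsection{The residue at the log canonical threshold}

Let $\mK$ be an algebraically closed field of characteristic zero. Let $f\in\mK[x,y]$ be reduced, with log canonical threshold $s<1$ at the origin. For a sufficiently divisible integer $\nu>0$ consider the $\nu$-canonical form
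$$
\Omega=\frac{(dx\wedge dy)^\nu}{f^{\nu s}}.
$$
Take a log resolution over a neighbourhood of the origin. For each component $D$ of the total transform put $b_D=-\ord_D(\Omega)/\nu$. Then $b_D\le1$, and $b_D=s$ on the strict transform. We call an exceptional curve $E$ {\it critical} if $b_E=1$. Critical curves exist by the definition of $s$.

On a critical curve $E\cong\mP^1$ the residue $\Res_E\Omega$ is a $\nu$-differential. Write its divisor as $-\nu\sum b_iq_i$, with distinct points $q_i$ and $b_i\ne0$. Each $b_i$ is equal to $b_D$ for the component $D$ which meets $E$ at $q_i$. We have
$$
0<b_i\le1,\qquad\sum b_i=2.
$$
The first inequality holds because $\sum b_iq_i$ is the different of $s\,\dv(f)$ along $E$, on the normal surface obtained by contracting the other exceptional curves, and the different is effective; see \cite[Section 4.1]{Ko}.

The vertices of the polytope $\{0\le b_i\le1,\ \sum b_i=2\}$ are the sums of two distinct coordinate vectors. So there are rational numbers $n_{ij}=n_{ji}\ge0$, for $i\ne j$, with
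$$
\sum_{j\ne i}n_{ij}=b_i,\qquad\sum_{i<j}n_{ij}=1.
$$
We fix one such choice for each collection $(b_i)$. By averaging we take it invariant under the permutations which preserve $(b_i)$. A blow-up creates a new critical curve only if its centre lies on two critical curves, and the new collection is then $(1,1)$. Thus we can choose $\nu$, depending only on the topological type, so that all the $\nu n_{ij}$ are even integers.

Let $g_{ij}$ be a rational function on $E$ with divisor $q_i-q_j$. Comparing divisors, we see that
\begin{equation}\label{defI}
\Res_E\Omega=I_E\cdot\prod_{i<j}\Bigl(\frac{dg_{ij}}{g_{ij}}\Bigr)^{\nu n_{ij}}
\end{equation}
for a unique $I_E\in\mK^*$.

\begin{lem}\label{independent}
The number $I(f):=I_E$ depends neither on $E$ nor on the resolution. If $\Omega$ is multiplied by a unit $g$ at the origin, then this number is multiplied by $g(0)$.
\end{lem}

\begin{proof}
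Suppose that $E$ meets another critical curve $E'$, say at $q_1$. Then $b_1=1$, so $n_{ij}=0$ unless one index is $1$. By (\ref{defI}), $I_E$ is then the leading coefficient of $\Omega$ at $q_1$ with respect to $(du/u\wedge du'/u')^\nu$, where $u,u'$ are local equations of $E,E'$. Hence $I_E=I_{E'}$.

The union of the critical curves is connected by Theorem \ref{connected}, and any two resolutions are dominated by a third. This proves the first claim. The second one is clear.
\end{proof}

If $f$ has coefficients in a field $K$ with algebraic closure $\mK$, then $I(f)$ is Galois invariant, so $I(f)\in K^*$. The following inequality is the form taken here by the effectivity of the discriminant part in \cite{Km}.

\begin{prop}\label{inequality}
Let $T$ be a smooth affine curve and $0\in T$. Let $f\in\sO(T)[x,y]$ be reduced over $K=\mC(T)$, with log canonical threshold $s<1$ at the origin of $\mA^2_K$. Then $\ord_0I(f)\le0$.
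\end{prop}

\begin{proof}
We shrink $T$ so that it has a function $t$ vanishing only at $0$, with $dt$ nowhere zero. On $W=T\times\mA^2$ consider
$$
D=s\,\dv(f)+\dv(t),\qquad \widetilde\Omega=\frac{(dt/t\wedge dx\wedge dy)^\nu}{f^{\nu s}}.
$$
Take $\pi\colon W'\to W$ and $D'$ as in Theorem \ref{connected}. The divisor of $\pi^*\widetilde\Omega$ is $-\nu D'$. Let $o\in W$ be the origin of the fibre $t=0$.

Call a component of $D'$ {\it marked} if its coefficient is $1$ and its image is the section $T\times\{(0,0)\}$. The marked components correspond to the critical curves of the generic fibre. They exist, and they meet $\pi^{-1}(o)$. The strict transform of $\{t=0\}$ is not marked, has coefficient at least $1$, and also meets $\pi^{-1}(o)$. By Theorem \ref{connected}, some marked component $E$ meets an unmarked component $G$ of coefficient at least $1$ at a point over $o$. Let $\Gamma$ be the component of $E\cap G$ through this point.

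We claim that $G$ lies over $0\in T$. Suppose not. Then $\Gamma$ is not contained in $\{t=0\}$, since three components of a normal crossing divisor on a threefold cannot share a curve. So $G$ meets $E$ on the generic fibre. There $G$ is either a critical curve or a branch of $f$, with coefficient $s<1$. Both cases are excluded, which proves the claim.

It follows that $\Res_E\widetilde\Omega$ has a pole of order at least $\nu$ along $\Gamma$, and that $t$ vanishes on $\Gamma$. Both properties persist along any divisor $\Gamma'$ above $\Gamma$ on a normal finite cover of $E$. We choose the cover so that the functions $g_{ij}$ are defined on it. By (\ref{defI}),
$$
\Res_E\widetilde\Omega=I(f)\cdot\prod_{i<j}\Bigl(\frac{dt}t\wedge\frac{dg_{ij}}{g_{ij}}\Bigr)^{\nu n_{ij}}.
$$
A wedge product of logarithmic differentials has at most a simple pole along any divisor. Hence the product on the right has a pole of order at most $\nu$ along $\Gamma'$, and $\ord_{\Gamma'}I(f)\le0$. Since $I(f)\in K$ and $\ord_{\Gamma'}t>0$, we are done.
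\end{proof}

\begin{thm}\label{positive}
Let $U$ be an equisingular base and let $p\colon U\to\mP^2$ be a singular point whose log canonical threshold $s$ satisfies $3/d<s<1$. Then $p$ is split.
\end{thm}

\begin{proof}
Let $\Phi\colon U\to\mP^N\times\mP^2$ send $u$ to $(C_u,p(u))$. By hypothesis the line bundle
$$
\sM=\sO(1,d)^{\otimes\nu s}\otimes\omega_{\mP^2}^{\otimes\nu}=\sO\bigl(\nu s,\nu(sd-3)\bigr)
$$
is ample. Locally on $U$ choose an equation of $C_u$ and projective coordinates with $p(u)=(0:0:1)$, depending regularly on $u$. They give affine coordinates $x,y$ and a frame $e$ of $\sO(1,d)$, in which the universal equation is $fe$. By simultaneous resolution $I(f)$ is an invertible regular function of $u$. Put
$$
\sigma=I(f)^{-1}\,e^{\nu s}(dx\wedge dy)^\nu\big|_{x=y=0}.
$$
A change of choices multiplies $\Omega$ and $e^{\nu s}(dx\wedge dy)^\nu=(fe)^{\nu s}\Omega$ by the same unit. By Lemma \ref{independent}, $\sigma$ is a well defined, nowhere vanishing section of $\Phi^*\sM$.

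Let $\overline U$ be a normal projective compactification of $U$ to which $\Phi$ extends. Let $T\to\overline U$ be a smooth curve whose generic point maps into $U$. The choices above can be made regularly near any point of $T$, so $\sigma$ has no pole on $T$ by Proposition \ref{inequality}. Since $\overline U$ is normal, $\sigma$ is regular on $\overline U$.

Finally let $\overline U\to U'\to\mP^N\times\mP^2$ be the Stein factorisation. Then $\sigma$ descends to a section of an ample line bundle on the projective variety $U'$. The open set where this section does not vanish is affine, and $p$ factors through it. We conclude by Lemma \ref{descent}.
\end{proof}

\subsection{Normal forms under a unipotent group}

Let $N$ be the group of substitutions
$$
X\mapsto X+\gamma Y,\qquad Y\mapsto Y,\qquad Z\mapsto Z+\alpha X+\beta Y.
$$
It acts on the forms $F$ of degree $d$, hence on the polynomials $f(x,y)=F(x,y,1)$. Putting $\vartheta=x\partial_x+y\partial_y$, its Lie algebra acts through the span of
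\begin{equation}\label{operators}
y\partial_x,\qquad x(d-\vartheta),\qquad y(d-\vartheta).
\end{equation}

Fix a polynomial $\psi$, put $w=y-\psi(x)$, and grade $R=\mC[x,w]$ by positive weights of $x$ and $w$. Differential operators are graded accordingly, and $\bar\xi$ denotes the part of lowest weight of an operator $\xi\ne0$. The next lemma is a slice argument of the kind used for graded unipotent groups in \cite{BDHK}.

\begin{lem}\label{slice}
Let $N'\subset N$ be a closed subgroup with Lie algebra $\mathfrak n$. Let $P\to\widehat U$ be an $N'$-torsor with an equivariant morphism to the space of polynomials $f$ of degree at most $d$. Let $H$ be an affine locally closed subvariety of a graded piece $R_n$. Assume that:
\begin{enumerate}
\item at every point of $P$ the initial form of $f$ lies in $H$;
\item for every non-zero $\xi\in\mathfrak n$, the operator $\bar\xi$ has positive weight and annihilates no element of $H$.
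\end{enumerate}
Then $P\to\widehat U$ has a section.
\end{lem}

\begin{proof}
We use induction on $\dim N'$, the case $N'=1$ being trivial. Let $\delta>0$ be the least weight of the operators $\bar\xi$. Let $\mathfrak n_1\subsetneq\mathfrak n$ consist of the $\xi$ whose component $\xi_\delta$ of weight $\delta$ vanishes. Then $[\mathfrak n,\mathfrak n]\subset\mathfrak n_1$, so $N'/\exp\mathfrak n_1$ is the vector group $\mathfrak a=\mathfrak n/\mathfrak n_1$.

The element $\exp\xi$ fixes the initial form $f_n$ and replaces the component $f_{n+\delta}$ by $f_{n+\delta}+\xi_\delta f_n$. By (2), the rule $\xi\mapsto\xi_\delta f_n$ embeds the trivial bundle $\mathfrak a\times H$ as a subbundle of $R_{n+\delta}\times H$. As $H$ is affine, this embedding has a left inverse $\lambda$. The morphism
$$
P\longrightarrow\mathfrak a,\qquad f\longmapsto\lambda_{f_n}(f_{n+\delta})
$$
is equivariant for the translation action on $\mathfrak a$. Its zero fibre is a torsor over $\widehat U$ under $\exp\mathfrak n_1$, to which the induction hypothesis applies.
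\end{proof}

\subsection{The splitting theorem}

\begin{thm}\label{splitting}
Let $U$ be an equisingular base whose curves are not exceptional. Then every singular point $p\colon U\to\mP^2$ is split.
\end{thm}

\begin{proof}
Let $m$ be the multiplicity of $p$. We have $m<d$, because $C_u$ is not a union of concurrent lines.

By a {\it frame} at $u$ we mean a basis $X,Y,Z$ of linear forms with $p(u)=(0:0:1)$, subject to conditions on the tangents which are specified below. The frames form a torsor over $U$ under the semidirect product of the diagonal torus and a subgroup of $N$. Dividing by this subgroup we get
$$
P\longrightarrow\widehat U\longrightarrow U,
$$
where $P$ is the space of frames and $\widehat U\to U$ is a torsor under the torus. A section of $P\to\widehat U$ provides a line $Z=0$ which avoids $p$. By Lemma \ref{descent} it is therefore enough to find such a section, or else to verify the hypothesis of Theorem \ref{positive}.

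\medskip
\noindent{\it Case 1: there are at least two tangents.} We require $X=0$ and $Y=0$ to be two labelled tangents, of multiplicities $a$ and $b$. We scale $f$ so that $x^ay^{m-a}$ has coefficient $1$. The unipotent group is $\{\gamma=0\}\subset N$.

Take $\psi=0$ and weights $1,1$. Let $H$ be the affine variety of forms of degree $m$ which are divisible by $x^ay^b$ and in which $x^ay^{m-a}$ and $x^{m-b}y^b$ have non-zero coefficients. The operator $(\alpha x+\beta y)(d-\vartheta)$ acts on $H$ as multiplication by $(d-m)(\alpha x+\beta y)$. So Lemma \ref{slice} applies.

\medskip
From now on there is only one tangent $L$. We require it to be $Y=0$, so the unipotent group is $N$. We use the notation of Subsection \ref{puiseux}. Recall that if $L$ is a component of one curve $C_u$, then it is a component of all of them.

\medskip
\noindent{\it Case 2: either $\rho<2$, or $\rho>2$ and $L$ is a component.} In both situations $\ord y_i\ge\rho$ for all $i$. Take $\psi=0$, weights $1,\rho$ and $H=H_\rho$. The three operators (\ref{operators}) are homogeneous, of distinct positive weights $\rho-1$, $1$, $\rho$. The first one does not annihilate $\bar f\in H_\rho$, because $\bar f\ne y^m$. Neither do the other two, because $\bar f$ contains the monomial $y^m$ and $m<d$. So Lemma \ref{slice} applies.

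\medskip
\noindent{\it Case 3: $\rho>2$ and $L$ is not a component.} For the weights $1,2$ the initial form is $(y-c_2x^2)^m$. The coefficient $c_2$ is a regular $N$-invariant function on $P$.

If $c_2$ vanishes somewhere, then $\ord y_i>2$ for the corresponding curve. Lemma \ref{bezout}, applied to $L$, gives $\lct_p>3/d$ for this curve, hence for all of them. We conclude by Theorem \ref{positive}.

Assume now that $c_2$ is invertible. We restrict to the frames with $c_2=1$; this replaces $\widehat U$ by a torsor over $U$ under a subgroup of the torus. Put $w=y-x^2$, a local equation of the conic $Q=\{YZ=X^2\}$. Consider the basis
$$
A=x(d-\vartheta),\qquad B=y(d-\vartheta),\qquad\Theta=y\partial_x+2A
$$
of the span of (\ref{operators}). In the coordinates $x,w$ it reads
\begin{align*}
A&=x^3\partial_w+x(d-x\partial_x-w\partial_w),\\
B&=x^4\partial_w+x^2(d-x\partial_x)+w(d-x\partial_x-w\partial_w),\\
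\Theta&=x(2d-x\partial_x-4w\partial_w)+w\partial_x.
\end{align*}
For weights $1,\kappa$ with $\kappa>2$, the lowest part of each operator is its first summand. The weights of $\bar A$, $\bar B$, $\bar\Theta$ are $3-\kappa$, $4-\kappa$, $1$. With $z=w/x^\kappa$ we have
\begin{equation}\label{theta}
\bar\Theta\bigl(x^{m\kappa}h(z)\bigr)=x^{m\kappa+1}\bigl((2d-m\kappa)h+(\kappa-4)zh'\bigr).
\end{equation}

We first make two reductions of the torsor. Suppose $\rho\ge3$ and take $\kappa=3$. Then $\exp(aA+bB+c\Theta)$ replaces the polynomial $h(z)$ of (\ref{initial}) by $h(z+a)$. So the frames for which the roots of $h$ have sum zero form a torsor under $\exp\langle B,\Theta\rangle$, and we restrict to them. Suppose $\rho\ge4$. For these frames $\ord(y_i-x^2)\ge4$, so we may take $\kappa=4$. Now $\exp(bB+c\Theta)$ replaces $h(z)$ by $h(z+b)$, and in the same way we restrict to a torsor under $\exp\langle\Theta\rangle$. After these reductions
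$$
\ord(y_i-x^2)\ge\min(\rho,5)\quad\text{for all }i,
$$
and the remaining Lie algebra $\mathfrak n$ is $\langle A,B,\Theta\rangle$ if $\rho<3$, is $\langle B,\Theta\rangle$ if $3\le\rho<4$, and is $\langle\Theta\rangle$ if $\rho\ge4$.

\smallskip
{\it (a) Suppose $\rho\le5$.} Take $\kappa=\rho$ and $H=H_\rho$. The lowest parts of all non-zero elements of $\mathfrak n$ have positive weight. Neither $\bar A$ nor $\bar B$ annihilates an element of $H_\rho$. By (\ref{theta}), $\bar\Theta$ does so only if $\rho=4$ and $d=2m$, because $h$ has two distinct roots. The weights of the basis elements of $\mathfrak n$ are distinct unless $\rho=3$. In that case $b\bar B+c\bar\Theta$ sends $h$ to
$$
c(2d-3m)h+(b-cz)h'.
$$
For $(b,c)\ne(0,0)$ this is not zero, since otherwise every root of $h$ would be a root of $b-cz$. Hence Lemma \ref{slice} applies unless $\rho=4$ and $d=2m$.

In this last situation, let $a_1$ be a root of $h$. The conic $YZ-X^2-a_1Y^2=0$ meets $C_u$ at $p$ with multiplicity greater than $4m=2d$, so it is a component of $C_u$. The residual curve has degree $2(m-1)$ and has $m-1$ Puiseux roots with $\ord(y_i-x^2)\ge4$. Repeating the argument, we find that $C_u$ is a P\l oski curve, contrary to our hypothesis.

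\smallskip
{\it (b) Suppose $\rho>5$.} For $\kappa=5$ the initial form is $(w-c_5x^5)^m$, with $c_5$ a regular function on the torsor. If $c_5$ is invertible, take $H=\{(w-cx^5)^m\mid c\ne0\}$. By (\ref{theta}), Lemma \ref{slice} applies.

If $c_5$ vanishes at a frame over $u$, then $\ord(y_i-x^2)>5$ at this frame. If the conic $Q$ of this frame is not a component of $C_u$, we conclude by Lemma \ref{bezout} and Theorem \ref{positive}. If it is a component, then every curve of the family contains a smooth conic through $p$. At every frame this conic meets $Q$ with multiplicity at least $5$, so it is equal to $Q$. Thus $\ord(y_i-x^2)\ge\rho$ everywhere, and by (\ref{theta}) Lemma \ref{slice} applies with $\kappa=\rho$ and $H=H_\rho$.

\medskip
\noindent{\it Case 4: $\rho=2$.} Take $\psi=0$, weights $1,2$ and $H=H_\rho$. The operator $y(d-\vartheta)$ has weight $2$ and annihilates no element of $H_\rho$, as in Case 2. The operator $\gamma y\partial_x+\alpha x(d-\vartheta)$ has weight $1$, and it sends $h$ to
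$$
(\alpha-2\gamma z)zh'+\bigl((d-2m)\alpha+2m\gamma z\bigr)h.
$$
Suppose that this vanishes, with $(\alpha,\gamma)\ne(0,0)$. Every root of $h$ is then a root of $z(\alpha-2\gamma z)$. So $h$ has exactly two distinct roots, one of them is $0$, and $\alpha\ne0$. If $n\ge1$ is the multiplicity of the root $0$, the coefficient of $z^n$ gives $d=2m-n$. Hence Lemma \ref{slice} applies, unless $d<2m$ and $h$ has exactly two distinct roots.

In this remaining situation $L$ meets $C_u$ with multiplicity at least $2m>d$, so $C_u=L\cup C'_u$. The line $L$ is not a component of $C'_u$, and it meets $C'_u$ at $p$ with multiplicity at least $2(m-1)$. Therefore $C'_u$ has degree $2(m-1)$, and all its Puiseux roots have order exactly $2$. Their leading coefficients are all equal to the non-zero root of $h$.

If $m=2$, then $C'_u$ is a smooth conic and $C_u$ is a P\l oski curve. So $m>2$, and $p$ is a singular point of $C'_u$ with only one tangent and with invariant $\rho'>2$. The curve $C'_u$ is not exceptional, for otherwise $C_u$ would be a P\l oski curve. Case 3, applied to the curves $C'_u$, shows that $p$ is split.
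\end{proof}

\section{The main theorem}

\subsection{A theorem on the discriminant}

Let $d\ge2$ and let $\Delta$ be the discriminant of ternary forms of degree $d$. It has degree $3(d-1)^2$. We expand
$$
\Delta(F+tG)=\sum_jt^j\Delta_j(F,G).
$$

\begin{lem}\label{order}
If $F$ defines a curve of $M_{d,\mu}$ and $G$ vanishes at none of its singular points, then $\Delta(F+tG)$ vanishes to order exactly $\mu$ at $t=0$.
\end{lem}

\begin{proof}
This is classical; see \cite{Te} and \cite{Di}. For a general small perturbation $F'$ of $F$, the small roots of $\Delta(F'+tG)$ are the critical values of the Morse function $-F'/G$ near the singular points, and there are $\mu$ of them.
\end{proof}

\begin{thm}\label{relative}
Let $V$ be an irreducible component of $M_{d,\mu}$ and let $U\to V$ be an equisingular base which is finite and surjective over $V$. Let $p_1,\dots,p_r$ be all the singular points. Then $(p_1,\dots,p_r)\colon U\to(\mP^2)^r$ is an affine morphism.
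\end{thm}

\begin{proof}
Let $\overline U$ be the normalisation, in the function field of $U$, of the closure of the image of $U$ in $\mP^N\times(\mP^2)^r$. Over a curve of $V$ the $p_i$ are among its finitely many singular points. So the inverse image of $V$ in $\overline U$ is finite over $V$, and it coincides with $U$.

By Lemma \ref{order} and by continuity, $\Delta_j(F,\cdot)=0$ on $\overline U$ for $j<\mu$. On $U$ the polynomial $\Delta_\mu(F,\cdot)$ has no zero outside the hyperplanes $G(p_i)=0$. Hence, for suitable integers $e_i\ge0$,
\begin{equation}\label{cone}
\Delta_\mu(F,G)=c\cdot\prod_{i=1}^rG(p_i)^{e_i}
\end{equation}
on a dense subset of $U$. The product is a non-zero polynomial in $G$ at every point of $\overline U$. Therefore (\ref{cone}) holds on all of $\overline U$, and $c$ is a regular section of the pull-back of
$$
\sO\bigl(3(d-1)^2-\mu,\,-de_1,\dots,-de_r\bigr).
$$
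Since $\mu<3(d-1)^2$, this pull-back is ample relative to $(\mP^2)^r$. So the open set $\{c\ne0\}$ is affine over $(\mP^2)^r$. It contains $U$, and it remains to prove the opposite inclusion.

Consider a point of $\overline U$ with $c\ne0$, and let $F$ be the corresponding form. If $F$ is reduced, then its total Milnor number is $\mu$ by Lemma \ref{order}. As $V$ is closed in $M_{d,\mu}$, the point lies in $U$.

Suppose that $F$ has a component of multiplicity $k\ge2$, and let $q$ be a general point of this component. In suitable analytic coordinates at $q$ we have $F=y^k$. Since $d\ge2$, there is a form $G$ which vanishes at none of the $p_i$ and which at $q$ equals $by$, with $b\ne0$, up to terms of order two. For small $\varepsilon\ne0$ put
$$
q_\varepsilon=(0,\varepsilon),\qquad t=-k\varepsilon^{k-1}/b.
$$
The $1$-jet of $F/t+G$ at $q_\varepsilon$ is $O(\varepsilon)$. Forms of degree $d$ generate $1$-jets, so there are forms $G_\varepsilon\to G$ such that $F+tG_\varepsilon$ is singular at $q_\varepsilon$. Dividing $\Delta(F+tG_\varepsilon)=0$ by $t^\mu$ and letting $\varepsilon\to0$, we get $\Delta_\mu(F,G)=0$. This contradicts (\ref{cone}).
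\end{proof}

\subsection{Analytic types}

Fixing the analytic type of a singular point preserves affineness.

\begin{prop}\label{analytic}
Let $U$ be an equisingular base, $p$ a singular point and $S$ an analytic type. Then the set $U(p,S)$ of those $u$ for which $(C_u,p(u))$ has type $S$ is locally closed, and its inclusion in $U$ is an affine morphism.
\end{prop}

\begin{proof}
The assertion is local on $U$. So we may assume that $U$ is affine and that equations and coordinates have been chosen over $U$, with $p$ at the origin and with $y=0$ one of the tangents.

By finite determinacy \cite[Chapter I.2]{GLS1}, the type $S$ corresponds to an orbit $O$ of the contact group $\sK$ in a space of jets of sufficiently high order. Let $m$ be the multiplicity. Let $J'$ be the linear space of jets of multiplicity at least $m$ whose part of degree $m$ is divisible by $y$. Our choices give a morphism $U\to J'$, and $U(p,S)$ is the inverse image of $O\cap J'$. It suffices to show that $O\cap J'$ is affine.

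Let $\sK'\subset\sK$ be the stabiliser of the direction $y=0$. It is a connected solvable group. The pairs consisting of a jet in $O$ and one of its tangents form a finite union of $\sK$-orbits of the same dimension. This union maps equivariantly to $\mP^1=\sK/\sK'$, with fibre $O\cap J'$. Hence $O\cap J'$ is a finite union of $\sK'$-orbits, each open and closed in it. Orbits of connected solvable groups are affine \cite[Section 3]{Ti}.
\end{proof}

\subsection{Proof of the main theorem}

(1) Suppose first that the types are topological. By Theorem \ref{classical}, $V$ is an irreducible component of some $M_{d,\mu}$, and there is an equisingular base $U$, finite and surjective over $V$. By Theorem \ref{splitting} each $p_i$ lifts to $\sJ$, which gives diagram (\ref{diagram}). Its horizontal arrow is affine by Theorem \ref{relative}, and its vertical arrow is separated. Hence $U\to\sJ^r$ is an affine morphism. So $U$ is affine, and $V$ is affine by Chevalley's theorem.

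If the types are analytic, then $V$ lies in a component of a topological family, and we take $U$ as above for this component. The inverse image of the analytic family in $U$ is the union of the sets $\bigcap_iU(p_i,S_{\pi(i)})$, where $\pi$ runs over the permutations of $1,\dots,r$. These sets are affine by Proposition \ref{analytic}. They are closed in their union, because the dimension of a contact orbit drops under proper specialisation, while the sum of the $r$ dimensions is fixed. So the union is affine, and so is $V$, which is closed in its image.

\smallskip
(2) The variety $V$ is stable under $\PGL_3$. Assume that it consists of P\l oski curves. The stabiliser of the curve (\ref{ploski}) fixes the singular point and its tangent, so it is solvable. It contains the additive group
$$
(X:Y:Z)\longmapsto(X+tY:Y:Z+2tX+t^2Y),
$$
so it is not reductive. By Matsushima's criterion \cite[Section 3]{Ti} no orbit in $V$ is affine. As $V$ contains a closed orbit, it is not affine. For concurrent lines the claim follows from (3).

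\smallskip
(3) Fix $d$ distinct points on a smooth conic and join them to a variable point of the conic, taking the tangent when two points coincide. We get a non-constant complete family of $d$ distinct concurrent lines. Its members are projectively equivalent, and every union of $d$ concurrent lines occurs in such a family. Similarly, a fixed conic with a variable tangent gives a complete curve.

Conversely, by (1) only P\l oski curves of degree $d\ge4$ remain to be excluded. Consider a family of these over a complete connected curve, and label the components after a finite base change. The space of smooth conics is affine, so each conic is constant. There are at least two conics, so their common point and their common tangent are constant as well. Thus the family is constant. \qed

\begin{rem}
The test for non-affineness in \cite[1.1.4]{Ke} is that the boundary of an affine variety, in a given compactification, should support a nef divisor. In general, however, such a divisor is guaranteed to exist only after a blow-up centred in the boundary \cite{Go}. The Main Theorem shows that the families defined here remain affine below the bound $3ab/(a+b)$, apart from the exceptional ones. The smallest example can be checked by hand. For cuspidal cubics we have $d=3<18/5$, and yet they form the single orbit $\PGL_3/\mG_m$, which is affine by Matsushima's criterion.
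\end{rem}

\end{document}
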